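\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath,mathtools,enumerate}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Rapidly converging series: a short proof]{Irrationality of rapidly converging series: \\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barreto, Kang, Kim, Kova\v{c}, and Zhang proved that $\sum_n 1/(a_na_{n+1})$ is irrational whenever $a_1<a_2<\cdots$ are positive integers with $\limsup_{n\to\infty}a_n^{1/\phi^n}=\infty$, where $\phi$ is the golden ratio. They deduced this from a general theorem on the series $\sum_n b_n/(a_n^{w_0}\cdots a_{n+d-1}^{w_{d-1}})$. We prove the general theorem, at full strength, in about a page. We follow a single weighted sum of the numbers $\log a_k$ and show that, if the series is rational, then this quantity either barely grows in one step or does not grow over a fixed number of steps. We also shorten their construction of series with rational sums.
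\end{abstract}

\maketitle

\section{Declaration of AI usage}
The AI model Claude found the proofs in this note and wrote the text. The proofs have not been refereed or formally verified. Theorems~\ref{thm:sharp}, \ref{thm:gen}, and~\ref{thm:construction} are due to Barreto, Kang, Kim, Kova\v{c}, and Zhang~\cite{BKKKZ}, and they are numbered as in that paper. Our contribution is a simpler way to prove them. No result from the literature is assumed in the proofs, and borrowed ideas are credited where they appear.

%%%%%

\section{Introduction}
Our starting point is a problem of Erd\H{o}s and Graham~\cite[p.~64]{EG80}, which is repeated in~\cite[p.~106]{Erd88} and listed as Problem \#1051 in~\cite{Bloom}.

\begin{question}\label{que:EG}
Suppose that positive integers $a_1<a_2<\cdots$ satisfy $\liminf_{n\to\infty}a_n^{1/2^n}>1$. Must $\sum_{n=1}^\infty 1/(a_na_{n+1})$ be irrational?
\end{question}

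The model for results of this kind is a theorem of Erd\H{o}s~\cite[Theorem~1]{Erd75}: for an increasing sequence of positive integers, $\sum_n 1/a_n$ is irrational provided that $\limsup_{n\to\infty}a_n^{1/2^n}=\infty$ and $a_n\geq n^{1+\tau}$ for some $\tau>0$. Later developments are discussed in~\cite{KT25}. Question~\ref{que:EG} was answered affirmatively by the AI agent \emph{Aletheia}~\cite[\S2.2]{Feng}, and the critical rate of growth was then determined in~\cite{BKKKZ}.

\begin{theorem}[\cite{BKKKZ}]\label{thm:sharp}
Let $d\geq1$ be an integer and define $\psi>1$ by $\psi^d=\psi^{d-1}+1$.
\begin{enumerate}
\item The sum $\sum_{n=1}^\infty 1/(a_na_{n+1}\cdots a_{n+d-1})$ is irrational for every non-decreasing sequence of positive integers with $a_n^{1/\psi^n}\to\infty$.
\item Given any $C>1$, this sum is rational for some strictly increasing sequence of positive integers with $a_n^{1/\psi^n}\to C$.
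\end{enumerate}
\end{theorem}

Both parts come from results on weighted products. From now on we fix an integer $d\geq1$ and non-negative integers $w_0,\ldots,w_{d-1}$ with $w_{d-1}\geq1$, and we put $W\coloneqq\max_j w_j$. The main theorem of~\cite{BKKKZ} reads as follows.

\begin{theorem}[\cite{BKKKZ}]\label{thm:gen}
Let $c=c_{\mathbf{w}}>1$ be the unique positive solution of
\begin{equation}\label{eq:c}
(c-1)\sum_{j=0}^{d-1}w_jc^j=Wc^{d-1}.
\end{equation}
Let $a_1\leq a_2\leq\cdots$ and $b_1,b_2,\ldots$ be positive integers such that, for some $0<\eta<\tau$ and all sufficiently large $n$,
\begin{equation}\label{eq:poly}
b_n\leq n^\eta\quad\text{and}\quad a_n^{w_0}\cdots a_{n+d-1}^{w_{d-1}}\geq n^{1+\tau}.
\end{equation}
If $\limsup_{n\to\infty}a_n^{1/c^n}=\infty$, then
\[ S\coloneqq\sum_{n=1}^\infty\frac{b_n}{a_n^{w_0}\cdots a_{n+d-1}^{w_{d-1}}} \]
is irrational.
\end{theorem}

The difficulty is that a $\limsup$ hypothesis allows $a_n$ to stall for a long time, so that a tail of the series can be far larger than its first term. The proof in~\cite{BKKKZ} adapts the method of~\cite{Erd75} and searches for indices at which the tail is small enough. It uses Borel's lemma on peaks, two dyadic tail estimates, and a lemma on local peaks. It then treats three regimes of growth, the last of which requires three interdependent indices. The Lean formalization~\cite{Lean} takes the same route, and we know of no other proof of the full theorem.

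Our proof needs none of these tools, because it turns stalling into an advantage. Put $D_n=(a_1\cdots a_n)^W$. We introduce a quantity $h_n$ that is comparable to $c^{-n}\log D_n$ and has explicit increments. If $S$ is rational, then its tails are bounded from below, and for a fixed $L$ either the next $L$ terms or the remaining terms must supply half of this bound. In the first event $h_{n+1}$ exceeds $h_n$ by at most a summable error. In the second event the sequence stalls, so $\log D_n$ is multiplied by only $O(L)$ during the next $L$ steps, while $c^n$ is multiplied by $c^L$. This gives $h_{n+L}\leq h_n$. It follows that $h_n$ stays bounded along a sequence with bounded gaps, which contradicts the growth hypothesis.

The closest precedent for $h_n$ is in \emph{Aletheia}'s solution~\cite[\S2.2]{Feng}, where rationality is shown to make $2^{-n}\log(a_1\cdots a_n)$ decrease up to a summable error. The equation \eqref{eq:c} comes from~\cite{BKKKZ}, where a heuristic for the golden ratio case is credited to Tao. To our knowledge, the new ingredients are the form of $h_n$ for general weights and the alternative between one step and $L$ steps.

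\begin{remark}
When all weights equal $1$, equation \eqref{eq:c} gives $c=\psi$. Thus Theorem~\ref{thm:gen} with $b_n=1$ contains Part (1) of Theorem~\ref{thm:sharp}, whose hypothesis forces $a_n\geq n^2$ for large $n$. If $d\geq2$ and the sequence is strictly increasing, then \eqref{eq:poly} is automatic and $\limsup_{n\to\infty}a_n^{1/\psi^n}=\infty$ suffices. For $d=2$ we have $\psi=\phi<2$, which answers Question~\ref{que:EG}.
\end{remark}

We also reprove the complementary result. With all weights equal to $1$ it is Part (2) of Theorem~\ref{thm:sharp}.

\begin{theorem}[\cite{BKKKZ}]\label{thm:construction}
Let $\tilde{c}=\tilde{c}_{\mathbf{w}}>1$ be the largest real solution of
\begin{equation}\label{eq:ctilde}
(\tilde{c}-1)\sum_{j=0}^{d-1}w_j\tilde{c}^{\,j}=\tilde{c}^{\,d-1}.
\end{equation}
Given any $C>1$, one can find positive integers $a_1<a_2<\cdots$ such that $a_n^{1/\tilde{c}^n}\to C$ and $\sum_{n=1}^\infty 1/(a_n^{w_0}\cdots a_{n+d-1}^{w_{d-1}})$ is rational.
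\end{theorem}

%%%%%

\section{Proof of Theorem~\ref{thm:gen}}
We list the weights backwards, setting $v_i\coloneqq w_{d-1-i}$ for $0\leq i<d$ and $v_i\coloneqq0$ for $i\geq d$. Dividing \eqref{eq:c} by $(c-1)c^{d-1}$ gives $\sum_{i\geq0}v_ic^{-i}=\sum_{i\geq1}Wc^{-i}$, that is,
\begin{equation}\label{eq:balance}
v_0=\sum_{i=1}^\infty(W-v_i)c^{-i}.
\end{equation}
(As a function of $c>1$ the right-hand side decreases strictly from $\infty$ to $0$, and \eqref{eq:c} has no solution in $(0,1]$. So $c$ is well defined.)

Following the notation of~\cite{BKKKZ}, we put $D_0\coloneqq1$ and
\[ D_n\coloneqq\prod_{k=1}^n a_k^W,\qquad x_n\coloneqq\prod_{k=1}^n a_k^{v_{n-k}}\quad(n\geq1),\qquad y_n\coloneqq b_{n-d+1}\quad(n\geq d). \]
Then $S=\sum_{n\geq d}y_n/x_n$. The sequence $x_n$ is non-decreasing, $x_n\geq a_n$, and $x_k$ divides $D_n$ for all $k\leq n$. The quantity that we will follow is
\begin{equation}\label{eq:h}
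h_n\coloneqq\sum_{m=1}^n c^{-m}\log\frac{x_m}{D_{m-1}}.
\end{equation}

\begin{lemma}\label{lem:h}
For every $n\geq1$ we have
\[ \frac{\log D_n}{c^{n+d}}\leq h_n\leq\frac{\log D_n}{(c-1)c^n}. \]
\end{lemma}

\begin{proof}
Expand \eqref{eq:h} as a linear combination of $\log a_1,\ldots,\log a_n$. By \eqref{eq:balance}, the coefficient of $\log a_k$ is
\[ v_0c^{-k}-\sum_{m=k+1}^n(W-v_{m-k})c^{-m}=\sum_{m=n+1}^\infty(W-v_{m-k})c^{-m}. \]
In the last sum each factor $W-v_{m-k}$ lies in $[0,W]$, and the one with $m=n+d$ equals $W$. Hence the coefficient lies between $Wc^{-n-d}$ and $Wc^{-n}/(c-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Choose $\alpha\in(0,1)$ with $(1-\alpha)(1+\tau)>1+\eta$. By \eqref{eq:poly},
\[ B\coloneqq\sum_{k=d}^\infty\frac{y_k}{x_k^{1-\alpha}}<\infty. \]
Since $c>1$, we can fix a positive integer $L$ such that
\begin{equation}\label{eq:L}
1+\frac{2LW}{\alpha}\leq(c-1)c^{L-d}.
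\end{equation}
Write $Y_n\coloneqq y_{n+1}+\cdots+y_{n+L}$.

Suppose that $S=p/q$ with positive integers $p$ and $q$. Since $D_n\to\infty$, there is an index $n_0\geq d$ with $D_{n_0}\geq2qB$. Let $n\geq n_0$. As in Fourier's classical argument, $qD_n\sum_{k>n}y_k/x_k$ is a positive integer. Separating the first $L$ terms of this tail and using the monotonicity of $x_k$, we obtain
\begin{equation}\label{eq:tail}
\frac{1}{qD_n}\leq\sum_{k=n+1}^\infty\frac{y_k}{x_k}\leq\frac{Y_n}{x_{n+1}}+\frac{B}{x_{n+L}^\alpha}.
\end{equation}
At least one of the two terms on the right is therefore $\geq1/(2qD_n)$.

If it is the first, then $x_{n+1}/D_n\leq2qY_n$, and the definition \eqref{eq:h} gives
\begin{equation}\label{eq:one}
h_{n+1}\leq h_n+\varepsilon_n,\quad\text{where }\varepsilon_n\coloneqq c^{-n-1}\log(2qY_n)>0.
\end{equation}
Note that $\sum_n\varepsilon_n<\infty$, because $Y_n=O(n^\eta)$.

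If it is the second, then $x_{n+L}^\alpha\leq2qBD_n\leq D_n^2$, so each of $a_{n+1},\ldots,a_{n+L}$ is at most $D_n^{2/\alpha}$. Thus $\log D_{n+L}\leq(1+2LW/\alpha)\log D_n$. Lemma~\ref{lem:h} and \eqref{eq:L} now give
\begin{equation}\label{eq:many}
h_{n+L}\leq\frac{\log D_{n+L}}{(c-1)c^{n+L}}\leq\frac{\log D_n}{c^{n+d}}\leq h_n.
\end{equation}

Starting at $n_0$, move repeatedly from $n$ to $n+1$ if \eqref{eq:one} holds, and to $n+L$ otherwise. Every index $m$ that we visit satisfies
\[ h_m\leq K\coloneqq h_{n_0}+\sum_{n=n_0}^\infty\varepsilon_n. \]
For any $n\geq n_0$ some visited index $m$ lies in $[n,n+L]$. By Lemma~\ref{lem:h},
\[ \log a_n\leq\log D_m\leq Kc^{m+d}\leq Kc^{L+d}\,c^n. \]
So $a_n^{1/c^n}$ is bounded, contrary to the hypothesis.
\end{proof}

\begin{example}
For $\sum_n1/a_n$ we have $c=2$ and $h_n=2^{-n}\log D_n$, which is the quantity used in~\cite{Feng}. For the series $\sum_n1/(a_na_{n+1})$ of Question~\ref{que:EG} we have
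\[ h_n=\phi^{-n}\bigl(\log D_n+\phi^{-1}\log D_{n-1}\bigr). \]
Here \eqref{eq:h} is the usual reduction of the Fibonacci recurrence to first order.
\end{example}

\begin{remark}
Hypothesis \eqref{eq:poly} served only to make $B$ and $\sum_n\varepsilon_n$ finite. Since $Y_n\leq Ly_{n+1}\cdots y_{n+L}$, the same proof works if \eqref{eq:poly} is replaced by the weaker conditions
\[ \sum_{n=1}^\infty\frac{b_n}{(a_n^{w_0}\cdots a_{n+d-1}^{w_{d-1}})^{1-\alpha}}<\infty\ \text{ for some }\alpha\in(0,1),\qquad\sum_{n=1}^\infty\frac{\log b_n}{c^n}<\infty. \]
\end{remark}

%%%%%

\section{Proof of Theorem~\ref{thm:construction}}
The underlying idea is the interval-filling principle used in~\cite{BKKKZ}, and earlier in~\cite{Han91,KT25} among other papers. We carry it out as a greedy algorithm that changes one entry at a time. This removes the need to compare the endpoints of neighboring intervals.

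\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Put $A_n\coloneqq3^n\lceil C^{\tilde{c}^n}\rceil$, and consider only integer sequences $\mathbf{a}=\{a_n\}_{n=1}^\infty$ with $A_n\leq a_n\leq2A_n$ for all $n$. Each of them is strictly increasing and satisfies $a_n^{1/\tilde{c}^n}\to C$. Define $v_i$ and $x_n$ as in the previous section, so that the sum in the theorem is $S(\mathbf{a})=\sum_{n\geq d}1/x_n$. For $n\geq d$ set
\[ X_n\coloneqq\prod_{i=0}^{d-1}A_{n-i}^{v_i},\qquad\sigma\coloneqq\sum_{i=0}^{d-1}v_i,\qquad\delta_n\coloneqq\frac{1}{2^{\sigma+1}X_n}. \]
Then $X_n\leq x_n\leq2^\sigma X_n$. Equation \eqref{eq:ctilde} says that $(\tilde{c}-1)\sum_iv_i\tilde{c}^{-i}=1$, whence
\[ \frac{X_{n+1}}{X_n}=O\bigl(C^{\tilde{c}^n}\bigr)=O(3^{-n}A_n). \]
We can therefore fix $N\geq d$ such that $\sigma/(A_nX_n)\leq\delta_{n+1}$ for all $n\geq N$. For such $n$, changing the single entry $a_n$ has the following effects.
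\begin{enumerate}[(i)]
\item Raising $a_n$ from $A_n$ to $2A_n$ lowers $S(\mathbf{a})$ by at least $\delta_n$. Indeed, the term $1/x_n\geq2\delta_n$ is at least halved, and no term grows.
\item Raising $a_n$ by $1$ lowers $S(\mathbf{a})$ by at most $\delta_{n+1}$. Indeed, only the terms $1/x_{n+i}\leq1/X_n$ with $0\leq i<d$ change. They are multiplied by $(a_n/(a_n+1))^{v_i}\geq1-v_i/A_n$, so the total loss is at most $\sigma/(A_nX_n)$.
\end{enumerate}

Begin with $a_k=A_k$ for all $k$, and choose a rational number $s$ with $0\leq S(\mathbf{a})-s<\delta_N$. For $n=N,N+1,\ldots$ in turn, raise $a_n$ to the largest integer in $[A_n,2A_n]$ for which $S(\mathbf{a})\geq s$. Suppose that $0\leq S(\mathbf{a})-s<\delta_n$ before step $n$. By (i) the new value of $a_n$ is less than $2A_n$, so one further increase by $1$ would bring the sum below $s$. By (ii) we then have $0\leq S(\mathbf{a})-s<\delta_{n+1}$ after step $n$.

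Each entry is changed at most once, and at every stage the terms are dominated by the summable sequence $1/X_n$. Since $\delta_n\to0$, the limiting sequence satisfies $S(\mathbf{a})=s\in\mathbb{Q}$.
\end{proof}

%%%%%

\section{Remaining open questions}
If $W=1$, then \eqref{eq:c} and \eqref{eq:ctilde} are the same equation, and Theorem~\ref{thm:construction} shows that the growth hypothesis in Theorem~\ref{thm:gen} is sharp. If $W\geq2$, then $\tilde{c}_{\mathbf{w}}<c_{\mathbf{w}}$. The question of the true threshold in this case was raised in~\cite{BKKKZ}, and the present note does not settle it. In our proof the only arithmetic input is the first inequality in \eqref{eq:tail}. Lowering $c_{\mathbf{w}}$ by this method would require a better lower bound for the tails of a rational series than the one given by the common denominator $D_n$.

\begin{thebibliography}{99}

\bibitem{BKKKZ}
K.~Barreto, J.~Kang, S.~Kim, V.~Kova\v{c}, and S.~Zhang, \emph{Irrationality of rapidly converging series: A problem of Erd\H{o}s and Graham}, arXiv:2601.21442 (2026).

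\bibitem{Bloom}
T.~F.~Bloom, \emph{Erd\H{o}s problems}, Problem \#1051, \url{https://www.erdosproblems.com/1051}.

\bibitem{Erd75}
P.~Erd\H{o}s, \emph{Some problems and results on the irrationality of the sum of infinite series}, J. Math. Sci. \textbf{10} (1975), 1--7.

\bibitem{Erd88}
P.~Erd\H{o}s, \emph{On the irrationality of certain series: problems and results}, in: New Advances in Transcendence Theory (Durham, 1986), Cambridge Univ. Press, 1988, 102--109.

\bibitem{EG80}
P.~Erd\H{o}s and R.~L.~Graham, \emph{Old and New Problems and Results in Combinatorial Number Theory}, Monogr. Enseign. Math. \textbf{28}, Geneva, 1980.

\bibitem{Feng}
T.~Feng, T.~Trinh, G.~Bingham, et al., \emph{Semi-autonomous mathematics discovery with Gemini: A case study on the Erd\H{o}s problems}, arXiv:2601.22401 (2026).

\bibitem{Han91}
J.~Han\v{c}l, \emph{Expression of real numbers with the help of infinite series}, Acta Arith. \textbf{59} (1991), 97--104.

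\bibitem{KT25}
V.~Kova\v{c} and T.~Tao, \emph{On several irrationality problems for Ahmes series}, arXiv:2406.17593.

\bibitem{Lean}
Y.~Zhang, Y.~Sun, T.~Suzuki, J.~D.~Lee, and F.~Liu, \emph{LeanMarathon: Toward reliable AI co-mathematicians through long-horizon Lean autoformalization}, arXiv:2606.05400 (2026).

\end{thebibliography}

\end{document}
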